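\documentclass[11pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Short proofs on the recolorability of blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is \emph{recolorable} if, for each $k>\chi(G)$, any proper
$k$-coloring of $G$ can be turned into any other by changing one vertex at a
time and keeping the coloring proper. A \emph{blowup} of $G$ has a nonempty
clique in place of each vertex.

Huang, Ma and Zhang recently showed that frozen obstructions to recolorability
lift from blowups of an induced subgraph to blowups of the whole graph, and that
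$C_3$, $C_4$, $C_5$ and $C_7$ are the only cycles all of whose blowups are
recolorable. We give simpler proofs of both theorems. One extremal choice
replaces the construction in the lifting theorem, and one repeated move replaces
the case analysis for $C_7$. We also give short proofs of their other three
theorems: the counterexamples to a question and a conjecture of Belavadi,
Cameron and Sintiari, the restriction on holes, and fractional co-strong
perfection.
\end{abstract}

\section{Introduction}
The proper $k$-colorings of a graph $G$ are the vertices of its
\emph{$k$-reconfiguration graph} $R_k(G)$, in which an edge joins two colorings
that disagree at a single vertex. We call $G$ \emph{recolorable} when $R_k(G)$
is connected for each $k>\chi(G)$. A basic sufficient condition for
connectedness, due to Dyer et al.~\cite{DFFV} and Cereceda et al.~\cite{CHJ}, is
that $k$ exceed the degeneracy of $G$ by at least two. Merkel~\cite{Merkel}
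obtained recolorability for graphs with no three independent vertices. The usual
way to show that $R_k(G)$ is disconnected is to find a \emph{frozen} coloring,
that is, one in which all $k$ colors appear in the closed neighborhood of each
vertex.

Blowups enter the subject through modular decomposition. A \emph{blowup} of $G$
is the union of disjoint nonempty cliques $Q_v$, $v\in V(G)$, with all edges
between $Q_u$ and $Q_v$ if $uv\in E(G)$ and none otherwise. A \emph{module} is a
set of vertices that all have the same neighbors outside the set, and $G$ is
\emph{prime} if no module $M$ satisfies $2\le |M|<|V(G)|$. Belavadi, Cameron and
Sintiari~\cite{BCS} reduced the recolorability of a hereditary class to that of
the blowups of its prime members, and raised the following problems.

\begin{question}[\cite{BCS}]\label{q:BCS}
Does recolorability of the prime members of a hereditary class imply
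recolorability of all its members?
\end{question}

\begin{conjecture}[\cite{BCS}]\label{c:BCS}
For a prime graph, recolorability of all blowups is equivalent to recolorability
of all induced subgraphs.
\end{conjecture}

Huang, Ma and Zhang~\cite{HMZ} settled both in the negative and went on to study
the graphs all of whose blowups are recolorable. In this paper, we reprove their
five theorems at full strength, without using any result of~\cite{HMZ}. We know
of no other proofs of these theorems. The first one provides the
counterexamples.

\begin{theorem}[\cite{HMZ}]\label{thm:counter}
\begin{enumerate}
\item[\textup{(i)}] Infinitely many hereditary classes contain a non-recolorable
graph although all their prime members are recolorable.
\item[\textup{(ii)}] Infinitely many prime graphs have a non-recolorable blowup
although all their induced subgraphs are recolorable.
\end{enumerate}
\end{theorem}

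The central tool is a lifting theorem. Call a nonempty graph an
\emph{obstruction} if, for some $r$, it has both a frozen $r$-coloring and a
proper coloring with fewer than $r$ colors. An obstruction is not recolorable,
since its frozen coloring is isolated in a reconfiguration graph with more than
one vertex.

\begin{theorem}[\cite{HMZ}]\label{thm:lifting}
If a nonempty induced subgraph $H$ of $G$ has a blowup that is an obstruction,
then for some blowup $B$ of $G$ and some $\ell\ge\chi(B)+1$ the graph
$R_\ell(B)$ is disconnected.
\end{theorem}

The six-step proof in~\cite{HMZ} splits the vertices outside $H$ into two types,
chooses auxiliary maximal independent sets, and computes clique sizes that
produce a frozen subgraph. We keep its idea of first multiplying the
obstruction, and its multiplier. In place of the construction, we take a largest
blowup, within a simple family, to which the frozen coloring extends. If a
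vertex of the obstruction could change color, then a twin of it could be added.

The next two theorems concern cycles. A \emph{hole} is an induced cycle on at
least four vertices.

\begin{theorem}[\cite{HMZ}]\label{thm:holes}
A graph all of whose blowups are recolorable has no hole of length other than
$4$, $5$ or $7$.
\end{theorem}

\begin{theorem}[\cite{HMZ}]\label{thm:cycles}
The cycles all of whose blowups are recolorable are exactly $C_3$, $C_4$, $C_5$
and $C_7$.
\end{theorem}

For the negative cases we rotate independent sets around the cycle, as
in~\cite{HMZ}, but we compare two sets that differ by one local exchange. This
treats all lengths together. The hard positive case is $C_7$, where the task is
to reach a coloring in which some color is used at most once. In~\cite{HMZ} this
is done in three moves by classifying pairs of color classes and checking seven
recoloring sequences. We obtain the same bound with no cases, by passing an
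available color from one clique to the next. The induction that finishes the
proof is the one used in~\cite{HMZ}, and earlier by Merkel~\cite{Merkel}.

The last theorem involves a notion of Chudnovsky, Ries and
Zwols~\cite{CRZ1,CRZ2}. Nonnegative real weights on the vertices of a graph are
\emph{saturating} if each maximal independent set has total weight $1$. A graph
is \emph{fractionally co-strongly perfect} if each of its nonempty induced
subgraphs admits such weights.

\begin{theorem}[\cite{HMZ}]\label{thm:fractional}
A graph all of whose blowups are recolorable is fractionally co-strongly
perfect.
\end{theorem}

Our proof of this theorem is the duality argument of~\cite{HMZ}, shortened by
applying Farkas' lemma directly.

After three preliminary lemmas in Section~\ref{sec:prelim}, we prove
Theorems~\ref{thm:counter}--\ref{thm:fractional} in
Sections~\ref{sec:counter}--\ref{sec:fractional}, one in each section.
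Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple, and colorings are proper. A $k$-coloring takes
values in $\{1,\dots,k\}$ and need not use every color. A \emph{move} is a step
along an edge of $R_k(G)$. Thus a move can give a vertex $v$ precisely the
colors that are absent from its closed neighborhood $N_G[v]$. The vertices of
$C_n$ are the residues modulo $n$, with $i$ adjacent to $i\pm1$.

The first lemma, implicit in~\cite{HMZ}, builds an obstruction from two lists of
independent sets. The lists may contain repetitions.

\begin{lemma}\label{lem:lists}
Let $I_1,\dots,I_r$ be maximal independent sets covering a nonempty graph $H$,
and let $J_1,\dots,J_p$ be independent sets of $H$ with $p<r$. If each vertex
lies in at least as many sets of the second list as of the first, then some
blowup of $H$ is an obstruction.
\end{lemma}

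\begin{proof}
Put $Q_v=\{(v,i):v\in I_i\}$ and give $(v,i)$ color $i$. This $r$-coloring is
proper because each $I_i$ is independent, and frozen because each $I_i$ meets
each $N_H[v]$. To obtain a $p$-coloring, give the vertices of $Q_v$ distinct
colors from $\{j:v\in J_j\}$.
\end{proof}

The other two lemmas are classical. A graph is \emph{$d$-degenerate} if each of
its nonempty subgraphs has minimum degree at most $d$.

\begin{lemma}[\cite{CHJ,DFFV}]\label{lem:degenerate}
If $G$ is $d$-degenerate and $k\ge d+2$, then $R_k(G)$ is connected.
\end{lemma}

\begin{proof}
Choose a vertex $v$ of degree at most $d$ and, by induction, recolor $G-v$ as
required. Whenever a neighbor is about to take the color of $v$, first give $v$
a color absent from $N_G[v]$. At the end, give $v$ its required color.
\end{proof}

\begin{lemma}[Farkas' lemma, see \cite{Schrijver}]\label{lem:farkas}
Let $M$ be a rational matrix and $b$ a rational vector. If $My=b$ has no
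solution $y\ge0$, then some integer vector $z$ satisfies $M^{\mathsf T}z\ge0$
and $b^{\mathsf T}z<0$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}
We use the same cycles and classes as~\cite{HMZ}, with a blowup whose two
colorings can be written down at once. Let $n\ge9$ be an odd multiple of $3$,
and replace every vertex of $C_n$ by a clique of size two. Going around the
cycle, give these cliques the pairs of colors
\[
12,\ 34,\ 56,\ \dots,\ 12,\ 34,\ 56
\qquad\text{or}\qquad
12,\ 34,\ 51,\ 23,\ 45,\quad 12,\ 34,\ \dots,\ 12,\ 34.
\]
The first is a frozen $6$-coloring and the second is a $5$-coloring, so this
blowup is not recolorable.

\begin{proof}[\bf Proof of Theorem~\ref{thm:counter}(ii)]
A nonempty induced subgraph $H$ of the odd cycle $C_n$ is edgeless, a forest
with an edge, or $C_n$ itself. It is therefore $(\chi(H)-1)$-degenerate, and
recolorable by Lemma~\ref{lem:degenerate}. It remains to see that $C_n$ is
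prime. If $M$ is a module with $2\le|M|<n$, then by connectedness some
$i\notin M$ is adjacent to a vertex of $M$, and hence to all of $M$. So
$M=\{i-1,i+1\}$. But $i+2$ is adjacent to just one of these two vertices, a
contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:counter}(i)]
The induced subgraphs of blowups of $C_n$ form a hereditary class
$\mathcal G_n$, which contains the non-recolorable graph above. Two vertices of
the same $Q_v$ form a module, so a prime member of $\mathcal G_n$ has at most
two vertices or meets each $Q_v$ at most once. Either way it is an induced
subgraph of $C_n$, and so is recolorable. This also shows that $C_n$ is a
largest prime member of $\mathcal G_n$, so the classes are distinct.
\end{proof}

\section{Proof of Theorem~\ref{thm:lifting}}\label{sec:lifting}
Take a blowup of $H$ with a frozen $r$-coloring and an $(r-1)$-coloring, and put
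\[
q=|V(G)\setminus V(H)|,\qquad t=q+1,\qquad \ell=tr+q.
\]
Replace each vertex of this blowup by a clique of size $t$, and each color by
its own set of $t$ colors. The result is a blowup $F$ of $H$ that has a frozen
$tr$-coloring $\varphi$ and satisfies $\chi(F)\le t(r-1)$.

\medskip\noindent\textbf{Step 1: Choose a largest blowup.}
Consider the blowups of $G$ obtained from $F$ by adding one vertex for each
vertex of $V(G)\setminus V(H)$ and any number of vertices to the cliques $Q_v$,
$v\in V(H)$. Among those to which $\varphi$ extends as an $\ell$-coloring, let
$B$ have the most vertices. There is at least one candidate, since we may
enlarge no clique and give the $q$ outside vertices the $q$ colors not used by
$\varphi$. A largest one exists because $|Q_v|\le\ell$ in every candidate.

\medskip\noindent\textbf{Step 2: Bound the chromatic number.}
Let $X$ be the set of vertices added to the cliques $Q_v$, $v\in V(H)$. Each
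$x\in X$ lies in the same $Q_v$ as some $u\in V(F)$. Hence $x$ is adjacent to
all of $N_F[u]$, on which $\varphi$ uses all its $tr$ colors. An extension of
$\varphi$ therefore colors $X$ with the other $q$ colors, and
\[
\chi(B)\le\chi(F)+\chi(B[X])+q\le t(r-1)+2q=\ell-1.
\]

\noindent\textbf{Step 3: No vertex of $F$ can move.}
Take any $\ell$-coloring of $B$ extending $\varphi$, and let $u\in V(F)$. If a
color were absent from $N_B[u]$, we could add a vertex of that color to the
clique $Q_v$ containing $u$, contrary to the choice of $B$. So every move from
an extension of $\varphi$ leads to an extension of $\varphi$. All these
extensions use color $1$, whereas by Step~2 some $\ell$-coloring of $B$ does
not. Thus $R_\ell(B)$ is disconnected.\qed

\section{Proof of Theorem~\ref{thm:holes}}\label{sec:holes}
By Theorem~\ref{thm:lifting}, the following lemma is all that is needed.

\begin{lemma}\label{lem:rotate}
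If $n=6$ or $n\ge8$, then some blowup of $C_n$ is an obstruction.
\end{lemma}

\begin{proof}
For these $n$ the set $\{0,3,6\}$ is independent in $C_n$ (when $n=6$ it is
$\{0,3\}$). Extend it to a maximal independent set $I$. Since $I$ contains none
of $1,2,4,5$, the set
\[
J=(I\setminus\{3\})\cup\{2,4\}
\]
is independent and has size $|I|+1$. Every vertex lies in exactly $|I|$ of the
$n$ rotations of $I$ and in exactly $|I|+1$ of the $n$ rotations of $J$, counted
with multiplicity. Discard one rotation of $J$ and apply Lemma~\ref{lem:lists}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cycles}}\label{sec:cycles}
Lemma~\ref{lem:rotate} excludes $n=6$ and $n\ge8$. For the rest of this section,
let $n\in\{3,4,5,7\}$ and let $B$ be an induced subgraph of a blowup of $C_n$.
We write $Q_i$ for the part of the $i$th clique that lies in $B$, which may be
empty.

\begin{lemma}\label{lem:small}
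Let $k>\chi(B)$. From any $k$-coloring of $B$, at most three moves lead to a
coloring in which some color is used at most once.
\end{lemma}

\begin{proof}
We may assume that every color is used at least twice. An independent set of $B$
has at most $\lfloor n/2\rfloor$ vertices, so
\[
2k\le|V(B)|\le\lfloor n/2\rfloor(k-1).
\]
Hence $n=7$ and $|V(B)|\le3k-3$. It follows that there are two distinct colors
$a$ and $b$ that are each used exactly twice.

Call a color \emph{free at $i$} if it is absent from
$Q_{i-1}\cup Q_i\cup Q_{i+1}$. The two vertices of color $b$ prevent $b$ from
being free at no more than six of the seven positions, so after a rotation $b$
is free at $0$. Since $Q_3\cup Q_{-3}$ is a clique, some vertex $x$ of color $a$
lies outside it. After a reflection fixing $0$, we have $x\in Q_d$ with
$d\in\{0,1,2\}$.

We now bring a free color to $x$. Start with $c_0=b$, and suppose that a color
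$c_i\ne a$ is free at $i$, where $0\le i<d$. The clique $Q_{i+1}\cup Q_{i+2}$
has fewer than $k$ vertices, so it misses some color $c_{i+1}$. This clique
contains $x$, so $c_{i+1}\ne a$. If a vertex of $Q_i$ has color $c_{i+1}$,
recolor it with $c_i$. Now $c_{i+1}$ is free at $i+1$, and the set of vertices
of color $a$ has not changed.

After at most $d\le2$ moves, $c_d$ is free at $d$. Recolor $x$ with $c_d$. Then
$a$ is used only once.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cycles}]
Let $S_1,\dots,S_p$ be a partition of $V(B)$ into nonempty independent sets, and
let $k>p$. We show by induction on $p$ that every $k$-coloring of $B$ can reach
one whose nonempty color classes are these sets. The case $p=0$ is trivial. For
$p\ge1$, by Lemma~\ref{lem:small} we may assume that some color $c$ is used at
most once, and hence that it appears only within one set $S_j$. Give color $c$
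to all of $S_j$, one vertex at a time. Then apply the induction hypothesis to
$B-S_j$ with the other $k-1$ colors.

Any two $k$-colorings with classes $S_1,\dots,S_p$ are joined by a sequence of
moves; this is the renaming lemma of~\cite{BB}. Indeed, treat $S_1,\dots,S_p$ in
turn. If the required color of $S_i$ is held by another class, necessarily a
later one, move that class to an unused color, which exists since $k>p$. Then
give $S_i$ its required color. Taking $p=\chi(B)$, we conclude that $R_k(B)$ is
connected for every $k>\chi(B)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fractional}}\label{sec:fractional}
Suppose that a nonempty induced subgraph $H$ of $G$ admits no saturating
weights, and let $I_1,\dots,I_m$ be all its maximal independent sets. Apply
Lemma~\ref{lem:farkas} to the system $\sum_{v\in I_i}y_v=1$ $(1\le i\le m)$. It
gives integers $z_1,\dots,z_m$ with
\[
\sum_{i:\,v\in I_i}z_i\ge0\quad\text{for all }v\in V(H),
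\qquad\text{and}\qquad \sum_{i=1}^m z_i<0.
\]
Put $D=\max_i|z_i|$. Form one list with $D$ copies of each $I_i$, and a second
with $D+z_i$ copies of each $I_i$. The first list covers $H$. The second is
shorter and covers every vertex at least as often. By Lemma~\ref{lem:lists} some
blowup of $H$ is an obstruction, so by Theorem~\ref{thm:lifting} some blowup of
$G$ is not recolorable.\qed

\section{Conclusion}\label{sec:conclusion}
The two longest arguments of~\cite{HMZ} reduce to two observations. A vertex can
change color exactly when a twin of it can be added to the colored graph, and a
free color can be passed along a blown-up cycle whenever there are more colors
than vertices in any clique. Unlike the construction in~\cite{HMZ}, our proof of
Theorem~\ref{thm:lifting} gives no formula for the clique sizes, though they are
all at most $\ell=(q+1)r+q$. We have not addressed the problem, posed
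in~\cite{HMZ}, of characterizing the graphs all of whose blowups are
recolorable.

\end{document}
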